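\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\newcommand{\para}{\medskip\noindent\refstepcounter{satz}{\bf \thesatz}\ }
\newcommand{\pf}{\noindent{\sc Proof:} }
\newcommand{\A}{{\bf A}}
\newcommand{\D}{{\bf D}}
\newcommand{\OO}{{\cal O}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\ww}{{\sf w}}
\newcommand{\uu}{{\sf u}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\Tot}{{\rm Tot}\,}
\newcommand{\ord}{{\rm ord}}

\begin{document}

\begin{center}{\bf De Rham Cohomology Of Subanalytic Sets}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Over a complete non-archimedean field of characteristic zero, the image of a semianalytic set under an arbitrary morphism of affinoid spaces has finite dimensional de Rham cohomology groups. Their dimensions are bounded in analytic families, and they commute with extension of the ground field. Neither overconvergence nor local closedness is assumed, and the valuation need not be discrete.
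\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Let $k$ be a field of characteristic zero which is complete for a non-trivial non-archimedean absolute value. In \cite{GK}, E. Grosse-Kl\"onne attached de Rham cohomology groups $H^q_{dR}(T)$ to rigid spaces $T$ over $k$, singular or not. Consider $T=L-(M\cup N)$, where $L$ is quasi-compact, $M$ is a quasi-compact open subspace and $N$ is a closed subspace. He showed that the groups $H^q_{dR}(T)$ are finite dimensional if $k$ is discretely valued of mixed characteristic and $N\to L$ is locally given by overconvergent equations (\cite{GK} 3.1, building on \cite{GKfin}). A. Vezzani \cite{Ve} later proved finiteness for smooth quasi-compact spaces without assuming the valuation discrete. Finiteness theorems for singular spaces are found in the work of G. Bosco \cite{Bo} and X. Shao \cite{Sh}, and over $p$-adic fields descent along arbitrary surjections is part of the theory of the analytic de Rham stack \cite{ABLRS}. In \'etale cohomology with compact supports, F. Martin proved finiteness for locally closed sets which are semianalytic or overconvergent subanalytic (see \cite{Ma1}, \cite{Ma2}), and H. Kato \cite{Kato} studied algebraizable families.

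Call a set {\it subanalytic} if it is the image, under any morphism, of a subset of an affinoid space defined by a Boolean combination of inequalities $|g|\le|g'|$. Let $X\to S$ be any morphism of quasi-compact rigid spaces over $k$, and let $\Sigma\subset X$ be a finite Boolean combination of subanalytic sets. Our main result, Theorem \ref{main}, says that for every $q$
$$\sup_{K,\ s\in S(K)}\ \dim_KH^q_{dR}(\Sigma_s/K)<\infty ,$$
where $K$ runs through all complete extensions of $k$. It also says that these groups commute with arbitrary complete extensions of $K$. In particular \cite{GK} 3.1 holds without its hypotheses on $k$ and on $N\to L$, and it holds uniformly in families.

The main difficulty is the lack of overconvergence. Let $0<|\varpi|<1$, let $\phi\in k\langle T\rangle$ have norm at most one and radius of convergence one, and consider the image of $T\mapsto(\varpi T,\phi(T))$ in the unit bidisk (compare \cite{Ma2}). Its equation makes sense only where $|x|\le|\varpi|$, and its evident neighbourhoods involve truncations of $\phi$ of unbounded degree. Yet such neighbourhoods govern how the pieces of a subanalytic set fit together. We deal with this by treating cohomology with supports as an operation on sheaves. The resulting sheaves do not change when the maps defining them are slightly perturbed, and this allows us to make the maps algebraic one after the other.

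Section 0 fixes the terminology, and section 1 proves descent for the sheaves just mentioned. In section 2 we bound the cohomology of semialgebraic sets. Following Katz \cite{Katz} we use generic hyperplane sections; the Lefschetz theorem needed for this is derived from the theory of generic disks of Dwork and Robba \cite{Robba}, \cite{DwR}. In section 3 we cover an arbitrary analytic family by monomial ones. The statement is modelled on Cutkosky's local monomialization \cite{Cu}, the proof by successive curves on de Jong \cite{dJ} and Temkin \cite{Te2}. The use of ideals of coefficients and of \'etale base changes comes from Ducros \cite{Du}. Section 4 contains the finiteness theorem. The idea of bounding Betti numbers by a descent spectral sequence is taken from \cite{GVZ}.

\setcounter{section}{-1}
\section{Subanalytic sets}

\para The field $k$ is as in the introduction, and $K$ denotes a complete valued extension of $k$. Radii are taken in the divisible hull $\Gamma^*$ of the value group of the ground field at hand. Rigid spaces are quasi-separated. Points, subsets and topological notions refer to the associated Berkovich spaces. The words smooth and \'etale have their rigid analytic meaning, so boundaries are allowed. We write $\A^n$ for the analytic affine space, $\D^n(r)$ for the closed polydisk of radius $r$, and $\D^n=\D^n(1)$. Given $X\to S$, a subset $\Sigma\subset X$ and $s\in S(K)$, we write $X_s$ for the fibre, a space over $K$, and $\Sigma_s$ for the preimage of $\Sigma$ in it.

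A subset of an affinoid space $X$ is {\it semianalytic} if it is a finite Boolean combination of sets $\{|g|\le|g'|\}$ with $g,g'\in\OO(X)$. It is {\it positive} semianalytic if only unions and intersections are used. A subset of a quasi-compact space $X$ is {\it subanalytic} if it is the image of a semianalytic subset of an affinoid space under a morphism to $X$.

\para\label{facts} We use the following standard facts.

(a) Let $W\to T$ be an \'etale morphism of affinoid spaces and $A\subset\OO(T)$ a dense subalgebra. Then $\OO(W)=\OO(T)\langle y_1,\ldots,y_m\rangle/(G_1,\ldots,G_m)$ with $G_i\in A[y]$ and $\det(\partial G/\partial y)$ invertible on $W$ (\cite{Hu} 1.7.1, 1.7.2).

(b) Algebraically closed, non-trivially valued fields admit elimination of quantifiers in terms of the relation $|a|\le|b|$ (\cite{Rob}). In particular, a system of polynomial inequalities over such a field has a solution in it if it has one in a valued extension.

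(c) For an integral affinoid space $X$ and $0\ne g\in\OO(X)$ there is a blowing up of $X$ along a non-zero ideal which is smooth, and on which the zero set of $g$ is a divisor with strict normal crossings (\cite{Te1}).

(d) A henselian valued field with divisible value group and algebraically closed residue field of characteristic zero is algebraically closed (Ostrowski).

\para Let $i:Z\to E$ be the inclusion of a closed subset of a locally compact space. On complexes of sheaves on $E$ we have the operations
$$\rho_Z=i_*i^{-1},\qquad\gamma_Z=R\underline{\Gamma}_Z .$$
A {\it word} on $E$ is a finite, possibly empty, composition $\ww$ of such operations. The sets $Z$ which occur are its {\it letters}. If $f:E'\to E$ is continuous, we also write $\ww$ for the word on $E'$ formed with the preimages of the letters. All our complexes lie in non-negative degrees, and we use Godement resolutions to make derived functors strictly functorial. Words commute with restriction to open subsets, and with $Rf_*$ if $f$ is proper on the supports. They are exact and preserve $D^{\ge n}$. Hence they commute with the total complex $\Tot$ of a cosimplicial complex.

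\section{Descent}

\para We work over $K$. Let $\Omega_n$ be the de Rham complex of $\A^n$, and let $p:\A^{n+m}\to\A^n$ be the projection. If $C\subset\A^n$ is compact and $\ww$ is a word on $\A^n$, then
\begin{equation}\label{cont}\rho_C\ww\Omega_n=\varinjlim_N\ \ww\rho_N\Omega_n ,\end{equation}
where $N$ runs through the compact neighbourhoods of $C$. This is clear on stalks, since words are local. Direct images commute with this limit, because the supports are compact.

Let $N_0\subset\A^n$ be compact, let $a$ be a rational function without poles on $N_0$, and put $N=\{(x,z)\in\A^{n+1};\ x\in N_0,\ |z-a(x)|\le r\}$. Then
\begin{equation}\label{poin}\rho_{N_0}\Omega_n\cong Rp_*\rho_N\Omega_{n+1}.\end{equation}
Indeed, the stalk of the right hand side at $x\in N_0$ is the direct limit of the complexes $\Omega^\bullet(V\times\D(r'))$, for affinoid neighbourhoods $V$ of $x$ and $r'>r$. Integration in the last variable gives the required homotopy.

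A morphism $\iota:X\to\A^n$ with $X$ affinoid will be called an {\it embedding} if the rational functions without poles on $\iota(X)$ are dense in $\OO(X)$. It then identifies $X$ with a compact subset of $\A^n$ and preserves completed residue fields. Closed immersions into polydisks are embeddings. So are restrictions of embeddings to closed subspaces and to rational subdomains.

\begin{lem}\label{graph} Let $\iota:X\to\A^n$ be an embedding, $g:X\to\A^m$ a morphism and $\ww$ a word on $\A^n$. Then $\iota^{-1}\ww\Omega_n\to(\iota,g)^{-1}\ww\Omega_{n+m}$ is a quasi-isomorphism.
\end{lem}

\pf We may assume $m=1$. Consider the sets $N$ of (\ref{poin}) for which $N_0$ is a neighbourhood of $\iota(X)$ and $|g-a|<r$ on $X$. They form a directed family of compact neighbourhoods of $(\iota,g)(X)$ with intersection $(\iota,g)(X)$, hence a basis of neighbourhoods. Apply $\ww$ to (\ref{poin}) and pass to the limit by (\ref{cont}).

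\begin{pro}\label{desc} Let $C\subset\A^{n+m}$ be compact. Let $C_j\subset\A^{n+(j+1)m}$ be the set of points all of whose $j+1$ projections to $\A^{n+m}$ lie in $C$, and let $p_j$ be the projection to $\A^n$. For every word $\ww$ on $\A^n$,
$$\rho_{p(C)}\ww\Omega_n\cong\Tot Rp_{j*}\,\rho_{C_j}\ww\Omega_{n+(j+1)m}.$$
\end{pro}

\pf Let $N$ run through the compact neighbourhoods of $C$. The $N_j$ form a basis of neighbourhoods of $C_j$. Since $p$ is open, the $p(N)$ form one of $p(C)$. By (\ref{cont}) it therefore suffices to treat the empty word.

We compare the stalks at $x\in p(C)$. The stalk of the $j$-th term on the right is $\varinjlim R\Gamma(O_j,\Omega^\bullet)$, where $O$ runs through the open neighbourhoods of $C\cap p^{-1}(x)$. So it is enough to show, for fixed $O$ and all small open $V\ni x$, that
$$R\Gamma(V,\Omega^\bullet)\cong\Tot R\Gamma(O_j\cap p_j^{-1}(V),\Omega^\bullet).$$
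The fibre of $O$ over $x$ has a point with values in a finite Galois extension of ${\cal H}(x)$. For small $V$ this extension is the residue field at the unique point $x'$ over $x$ of a finite \'etale Galois covering $V'\to V$ (\cite{Be} 3.4.1). Approximate the coordinates of the point by elements of $\OO_{V',x'}$ and shrink $V$. This gives a $V$-morphism $V'\to O$. After base change to $V'$ our simplicial space is thus the nerve of a morphism with a section, and the assertion is formal. Now take Galois invariants, which is exact in characteristic zero.

\para For $X$ affinoid put
$$\DR_X=\varinjlim_I\ \iota_I^{-1}\Omega^\bullet_{\A^I},$$
where $I$ runs through the finite subsets of $\OO(X)$ and $\iota_I:X\to\A^I$ is the evident map. This complex is functorial in $X$. By \ref{graph} it is quasi-isomorphic to $\iota^{-1}\Omega_n$ for every embedding $\iota$. In particular it is compatible with restriction to closed subspaces and rational subdomains. For any subset $\Sigma\subset X$, with the induced topology, we set
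$$R\Gamma_{dR}(\Sigma)=R\Gamma_{dR}(\Sigma/K)=R\Gamma(\Sigma,\DR_X|_\Sigma).$$
For general $X$ we take the homotopy limit of the $R\Gamma_{dR}(\Sigma\cap V)$ over the affinoid open subspaces $V$. Finite coverings by affinoid subdomains are finite closed coverings, so they give Mayer--Vietoris spectral sequences.

This extends the definition of \cite{GK} 1.5. Indeed, let $X$ be closed in $\D^n$. The complex used there is the direct limit of the overconvergent de Rham complexes of the tubes around $X$. This is the direct limit over the neighbourhoods of $X$ in $\A^n$. Both definitions extend from affinoid spaces by gluing. In particular, by \cite{GK} 1.6, the cohomology of a smooth dagger space is computed by its own de Rham complex.

\para Let $f:Y\to P$ be a morphism of affinoid spaces and $\ww$ a word on $P$. Choose an embedding $P\subset\A^n$ and a morphism $\iota:Y\to\A^m$ such that $(f,\iota)$ is an embedding into $\A^{n+m}$. Choose a closed polydisk $B$ whose interior contains $\iota(Y)$. We define a complex on $Y$ by
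$$\DR(f,\ww)=(f,\iota)^{-1}\,\ww\rho_P\Omega_{n+m}=(f,\iota)^{-1}\,\ww\DR_{P\times B}.$$
By \ref{graph} the first expression does not depend on $\iota$. The second does not involve the embedding of $P$. For the empty word we get $\DR_Y$.

\begin{pro}\label{prop} (a) Let $Y_0\to Y$ be a surjective morphism of affinoid spaces, with fibre powers $\pi_j:Y_j\to Y$. Then $\DR(f,\ww)\cong\Tot R\pi_{j*}\DR(f_j,\ww)$, where $f_j=f\pi_j$.

(b) Let $P_0\to P$ be a surjective morphism of affinoid spaces, with fibre powers $P_j$. The same formula holds with $Y_j=Y\times_PP_j$ and its projections $\pi_j:Y_j\to Y$ and $f_j:Y_j\to P_j$.

(c) If $V\subset Y$ is a closed subspace or a rational subdomain, then $\DR(f,\ww)|_V\cong\DR(f|_V,\ww)$.

(d) Let $D$ be a closed polydisk. Let $\Psi$ be an automorphism of $P\times D$ over $D$ which preserves the preimage of each letter of $\ww$. Let $\mu:Y\to D$ be a morphism into the interior of $D$, and let $f':Y\to P$ be the first component of $\Psi\circ(f,\mu)$. Then $\DR(f,\ww)\cong\DR(f',\ww)$.
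\end{pro}

\pf For (a), embed $Y_0$ by adding coordinates to $(f,\iota)$, and apply \ref{desc} to the word $\ww\rho_P$. For (b), take $\iota$ to be an embedding and apply (a), with the empty word, to $P_0\times B\to P\times B$. Then apply $\ww$ and restrict to $Y$, using proper base change. Assertion (c) follows from the definition. For (d), compute both complexes on $P\times D\times B$, by means of $(\mu,\iota)$. The automorphism $\Psi\times{\rm id}_B$ preserves $\ww\DR_{P\times D\times B}$ and carries $(f,\mu,\iota)$ to $(f',\mu,\iota)$.

\medskip

In the situations (a) and (b) we obtain, for every word $\uu$ on $Y$,
\begin{equation}\label{ineq}\dim H^q(Y,\uu\DR(f,\ww))\le\sum_{j=0}^q\dim H^{q-j}(Y_j,\uu\DR(f_j,\ww)).\end{equation}
All these groups commute with a finite extension $K'/K$, because $\A^n_{K'}\to\A^n_K$ is proper and the direct image of the de Rham complex is $\Omega_n\otimes_KK'$.

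\section{Semialgebraic sets}

Our starting point is Vezzani's finiteness theorem \cite{Ve}. He assumes positive residue characteristic, so we recall the argument, which does not need this.

\begin{pro}\label{vez} A smooth quasi-compact rigid space over $K$ has finite dimensional de Rham cohomology.
\end{pro}

\pf On smooth affinoid spaces, $R\Gamma_{dR}$ is a presheaf of complexes in non-negative degrees. It satisfies \'etale descent by \ref{prop}(a), and it is $\D^1$-invariant by (\ref{poin}). So it defines a cohomological functor on the category ${\rm RigDA}^{\rm eff}_{\text{\'et}}(K,\mathbb{Q})$ of effective rigid motives. In this category the motives of smooth quasi-compact spaces are compact, and those of smooth projective algebraic varieties are compact generators (\cite{Ay} 1.2.34 and 2.5.35, together with the comparison \cite{Ve2} of motives with and without transfers). Thus the former lie in the thick subcategory generated by the latter. For smooth projective varieties the assertion follows from the finiteness of coherent cohomology.

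\medskip

For a smooth closed algebraic subvariety $\Y$ of affine $N$-space put $\Y(r)=\Y^{an}\cap\D^N(r)$. Then $R\Gamma_{dR}(\Y(r_0))$ is the direct limit of the Banach complexes $C_r=\Omega^\bullet(\Y(r))$ for $r>r_0$.

\begin{lem}\label{banach} Let $H=H^q_{dR}(\Y(r_0))$. For $r>r_0$ the map from the cocycles in $C^q_r$ to $H$ is continuous. For every $K$-Banach space $E$ we have $H\otimes_KE=\varinjlim_rH^q(C_r\widehat\otimes_KE)$. In particular $H$ commutes with complete extensions of $K$.
\end{lem}

\pf Lift $H$ to a finite dimensional space of cocycles, and let $r$ be close to $r_0$. For $r_0<r'<r$ consider the Banach space of triples $(z,h,y)$, where $z\in C^q_r$ is a cocycle, $h\in H$, $y\in C^{q-1}_{r'}$ and $z=h+dy$ in $C_{r'}$. As $r'$ runs through a sequence tending to $r_0$, the images of these spaces exhaust the cocycles of $C_r^q$. By Baire's theorem and the open mapping theorem there are $r'$ and $c$ such that every cocycle is $z=h+dy$ with $\|h\|,\|y\|\le c\|z\|$. This proves continuity.

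Finitely many elements of the completed tensor products involve only a closed subspace of $E$ of countable type. Such a subspace is isomorphic to $K^n$ or to the space of null sequences. The second assertion now follows coordinate by coordinate from the same estimate.

\para Let $K'$ be the completion of $K(z)$ for the Gauss norm, with its derivation $\partial=d/dz$. Write $a\in K'$ for $z$ regarded as a constant. For $\epsilon<1$ let $E_\epsilon$ be the algebra of the disk $\{|z-a|\le\epsilon\}$ over $K'$. The Taylor map
$$\tau:K'\to E_\epsilon,\qquad c\mapsto\sum_i\frac{\partial^ic}{i!}(z-a)^i$$
is an isometric ring homomorphism and commutes with the derivations. Fix $\epsilon$ and put $E=\bigcup_{\epsilon<\epsilon'<1}E_{\epsilon'}$. The next lemma is a form of a theorem of Robba \cite{Robba}. We give the proof by the method of \cite{DwR}.

\begin{lem}\label{robba} Let $(M,\delta)$ be a finite dimensional differential module over $(K',\partial)$. Then $\nabla=\delta\otimes1+1\otimes d/dz$ is surjective on $M\otimes_{K',\tau}E$.
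\end{lem}

\pf The ring ${\cal W}=K'[\partial]$ acts on $E$ on the left, through $\tau$ and $d/dz$. It acts on $M$ on the right, with $m\partial=-\delta m$. The cokernel of $\nabla$ is $M\otimes_{\cal W}E$. By right exactness we may assume that $M={\cal W}/J$ is simple, so that the cokernel is $E/JE$.

For $\epsilon<\epsilon'<1$ give ${\cal W}$ the operator norm on $E_{\epsilon'}$. Suppose that for every $\epsilon'$ the ideal $J$ contains an element at distance less than one from $1$. This element is invertible on $E_{\epsilon'}$, so $JE=E$.

Otherwise the quotient seminorm on $M$ is non-zero for some $\epsilon'$. Its kernel is a submodule, so it is a norm. For this norm $\|\delta^i/i!\|\le\epsilon'^{-i}$. Hence for each $m\in M$ the series $\sum_i(-1)^i(\delta^im/i!)\otimes(z-a)^i$ converges for $|z-a|<\epsilon'$, and it is horizontal. Thus $M\otimes E$ has a horizontal basis. Since $d/dz$ is surjective on $E$, we are done.

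\begin{lem}\label{gendisk} Let ${\cal Z}\subset\A^1\times\A^m$ be a closed algebraic subscheme over $K$ whose generic fibre over the $z$-line is smooth. Let $B\subset\A^m$ be a closed polydisk over $K$. Then the restriction map
$$H^q_{dR}({\cal Z}_{K'}\cap(\{|z-a|\le\epsilon\}\times B))\to M^q:=H^q_{dR}({\cal Z}_{K'}\cap(\{a\}\times B))$$
is injective for all $q$.
\end{lem}

\pf Non-zero elements of $K[z]$ are invertible in $E_{\epsilon'}$. So over $\{|z-a|\le\epsilon'\}$ our family is smooth, and it is the base change along $\tau$ of its fibre at $a$. By \ref{banach} the overconvergent relative de Rham complex has cohomology $M^q\otimes_{K',\tau}E$.

Lift $d/dz$ to a derivation $\delta$ of the coordinate ring of the generic fibre. The absolute de Rham complex is the shifted cone of the Lie derivative along $\delta$ on the relative one. By continuity $\delta$ also acts on the de Rham complex of the fibre at $a$, and there it extends $\partial$. This makes $M^q$ a differential module. The Lie derivative induces $\nabla$ on $M^q\otimes E$, as one checks on the dense subspace of algebraic forms. By \ref{robba} the group on the left is therefore the kernel of $\nabla$ on $M^q\otimes E$. A horizontal section which vanishes at $a$ is zero.

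\begin{pro}\label{lef} Let $\Y$ be a smooth closed subvariety of affine $N$-space, of pure dimension $n$. Let $K'$ now be the completion of $K(a_0,\ldots,a_N)$ for the Gauss norm. Let $H$ be the zero set of $\ell_a=a_0+\sum a_ix_i$. Then
$$H^q_{dR}(\Y_{K'}(1))\to H^q_{dR}((\Y_{K'}\cap H)(1))$$
is injective for $q<n$.
\end{pro}

\pf We work over $K'$. Put $x_0=1$ and $\|x\|=\max_{0\le i\le N}|x_i|$. For $r>1$ and $\epsilon<1$ let
$$V=\{|\ell_a|=\|x\|\},\qquad O_r=\{\|x\|<r\},\qquad T(r,\epsilon)=\{x\in\Y(r);\ |\ell_a|\le\epsilon\|x\|\}.$$

{\it Step 1: $H^q_{dR}(\Y\cap O_r)\to H^q_{dR}((\Y\cap O_r)-V)$ is injective for $q<n$.} It suffices to show that $H^q_V(O_r,\Omega^j_\Y)=0$ for $q<n$ and all $j$. Over the polynomial ring, $\Omega^j_\Y$ has a resolution of length $N-n$ by finite projective modules. So it suffices to show that $H^q_V(O_r,\OO)=0$ for $q<N$.

Use the coordinates $y_1=1/\ell_a$ and $y_i=x_i/\ell_a$ for $i\ge2$. Then $V\cap O_r$ is the closed subset $\{\mbox{all }|y_i|\le1\}$ of $O'=\{|y_1|>1/r\}\times\A^{N-1}$. By excision and the acyclicity of Stein spaces, its local cohomology is computed by the total complex of the cube
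$$J\mapsto\OO(O'\cap\{|y_i|>1\mbox{ for }i\in J\}),\qquad J\subset\{1,\ldots,N\}.$$
For $i\ge2$ the maps in the $i$-th direction are injective. Their cokernels consist of the Laurent series with only negative powers of $y_i$. After passing to these cokernels, a complex in degrees $N-1$ and $N$ remains. Its differential is restriction from $|y_1|>1/r$ to $|y_1|>1$, which is injective.

{\it Step 2: $H^q_{dR}(T(r,\epsilon))\to H^q_{dR}((\Y\cap H)(r))$ is injective for all $q$.} For $0\le i\le N+1$ put
$$I_i=\{(x,b);\ x\in\Y(r),\ \ell_b(x)=0,\ b_j=a_j\mbox{ for }j<i,\ |b_j-a_j|\le\epsilon\mbox{ for }j\ge i\}.$$
The space $I_0$ projects onto $T(r,\epsilon)$. Where $|x_j|=\|x\|$ we can solve for $b_j$, and the projection is a product with $\D^N(\epsilon)$. By (\ref{poin}) and Mayer--Vietoris it induces an isomorphism in cohomology. Moreover $I_{N+1}=(\Y\cap H)(r)$.

Each map $H^q_{dR}(I_i)\to H^q_{dR}(I_{i+1})$ is injective by \ref{gendisk}, applied with $z=b_i$ over the completion of $K(a_j;\,j\ne i)$. The smoothness hypothesis holds because the variety $\{(x,b);\ x\in\Y,\ \ell_b(x)=0\}\cong\Y\times\A^N$ is smooth. In characteristic zero its generic fibre over $(b_0,\ldots,b_i)$ is then smooth as well.

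{\it Step 3.} A class in the kernel extends to some $\Y(r)$ with $r>1$, and vanishes on $(\Y\cap H)(r)$ if $r$ is small enough. By Step 2 it vanishes on $T(r',\epsilon)$ for all $1<r'<r$ and $\epsilon<1$. The interiors of these spaces exhaust $(\Y\cap O_r)-V$. Their cohomology is finite dimensional by \ref{vez}, so there is no $\varprojlim^1$, and the class vanishes on $(\Y\cap O_r)-V$. By Step 1 it is zero.

\begin{kor}\label{ball} If $\Y$ is defined by equations of degree at most $d$, then $\dim H^q_{dR}(\Y(1))$ is bounded in terms of $N$ and $d$ alone.
\end{kor}

\pf The group is zero for $q>n$. The variety $\Y_{K'}\cap H$ is smooth of pure dimension $n-1$. So by \ref{lef} and \ref{banach} we may assume $q=n$. For $r$ close to $1$ the map $\Omega^n(\Y(r))\to H^n_{dR}(\Y(1))$ is surjective and continuous, and its target is finite dimensional. Algebraic forms are dense in its source. Hence $H^n_{dR}(\Y(1))$ is a quotient of the algebraic de Rham cohomology of $\Y$. By the Lefschetz principle and Grothendieck's comparison theorem, the dimension of the latter is a Betti number of a variety in $\mathbb{C}^N$ defined in degree at most $d$. This is at most $d(2d-1)^{2N-1}$ by \cite{Mi}.

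\medskip

We say that a subset of $\A^n$ has {\it complexity at most $d$} if it is obtained by unions and intersections from at most $d$ sets $\{|g|\le\lambda|g'|\}$, where $\lambda\in\Gamma^*$ and $g,g'$ are polynomials of degree at most $d$.

\begin{pro}\label{semialg} Let $C\subset\A^n$ be compact and let $\ww$ be a word of length $l$ on $\A^n$. Suppose that $C$ and the letters of $\ww$ have complexity at most $d$. Then $\dim H^q(C,\ww\Omega_n)$ is bounded in terms of $n,d,l$ alone, and this group commutes with complete extensions of $K$.
\end{pro}

\pf Let $\theta>1$ and $\epsilon>0$. In the description of $C$ replace each $|g|\le\lambda|g'|$ by $|g|\le\max(\theta\lambda|g'|,\epsilon)$, and intersect with a large polydisk. This gives a basis of compact neighbourhoods $N$ of $C$ of bounded complexity. We shall use that direct and inverse limits of sequences of vector spaces of dimension at most $c$ have dimension at most $c$. Such limits commute with extension of scalars, and $\varprojlim^1$ vanishes.

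Let $l=0$. It suffices to treat the sets $N$. Each new inequality defines the union of $\{|g|\le\epsilon\}$ and $\{|g|\le\theta\lambda|g'|,\ \epsilon\le\theta\lambda|g'|\}$. By Mayer--Vietoris, and after a finite extension of $K$ which absorbs the constants, we are reduced to domains
$$\{x\in\D^n;\ |g_j|\le|g_j'|\mbox{ and }1\le|g'_j|\mbox{ for all }j\}$$
of bounded complexity. Such a domain is $\Y(1)$, where $\Y$ is the image of $\{\prod g'_j\ne0\}$ under the closed immersion $(x,g_j/g'_j,1/g'_j)$. So \ref{ball} and \ref{banach} apply.

We proceed by induction on $l$. If $\ww=\rho_Z\ww'$, replace $C$ by $C\cap Z$. Let $\ww=\gamma_Z\ww'$, and let $j$ be the inclusion of $\A^n-Z$. By the localization triangle it suffices to treat
$$H^q(C,Rj_*j^{-1}\ww'\Omega_n)=\varinjlim_NH^q(N-Z,\ww'\Omega_n).$$
In the description of $\A^n-Z$ replace each $|g|>\lambda|g'|$ by $|g|\ge\max(\theta\lambda|g'|,\epsilon)$, and let $\theta\to1$, $\epsilon\to0$. This exhausts $N-Z$ by a sequence of compact sets of bounded complexity, each in the relative interior of the next. The induction hypothesis applies to them.

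\section{Monomial families}

\para\label{mono} In this section we work over $k$. An affinoid space $P$ over an affinoid space $S$ is called {\it monomial} if it is endowed with an \'etale $S$-morphism to
$$\{t^{\alpha_1}=c_1,\ldots,t^{\alpha_M}=c_M\}\subset S\times\A^N,$$
where $c_j\in\OO(S)$ and the $\alpha_j\in\mathbb{N}^N$ are linearly independent. A point of $S$ is {\it non-degenerate} for $P$ if no $c_j$ vanishes at it. A function on $P$ is {\it monomial} if it is zero or the product of a unit and some $t^\beta$ with $\beta\in\mathbb{N}^N$. These notions are stable under base change.

By \ref{facts}(a), after scaling the $t_i$, we can write
\begin{equation}\label{pres}P=\{(s,t,y)\in S\times\D^{N+m};\ t^{\alpha_j}=c_j,\ G_1=\ldots=G_m=0\}\end{equation}
with $G_i\in\OO(S)[t,y]$ and $\det(\partial G/\partial y)$ invertible. The polynomials $\OO(S)[t,y]$ are dense in $\OO(P)$. Approximating units, we see that a monomial function has everywhere the same absolute value as a polynomial.

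\para\label{ultra} Fix a family $(K_\nu)$ of complete algebraically closed extensions of $k$ and an ultrafilter on its index set. The ultraproduct ${\bf K}$ is an algebraically closed valued field, in which $|a|\le|b|$ means $|a_\nu|\le|b_\nu|$ for almost all $\nu$. Call $a\in{\bf K}$ {\it finite} if $\lim|a_\nu|<\infty$, and {\it infinitesimal} if $\lim|a_\nu|=0$. The finite elements form a valuation ring ${\bf O}\supset k$, whose maximal ideal consists of the infinitesimals. Its residue characteristic is zero. We write $\ord$ for the corresponding additive valuation.

A {\it pointed} affinoid space is an affinoid space $Y$ together with an element $\eta$ of the ultraproduct of the sets $Y(K_\nu)$. Evaluation gives $\OO(Y)\to{\bf O}$, and $g\mapsto\lim|g(\eta_\nu)|$ is a point $\eta_0$ of $Y$. A {\it refinement} of $Y$ is a finite composition of pointed morphisms $Y'\to Y$ of the following kinds:

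(R1) the inclusion of a closed subspace;

(R2) the projection of $\{bz=a\}\subset Y\times\D^1$, where $a,b\in\OO(Y)$ and $b(\eta)\ne0$;

(R3) the morphism given by the universal splitting algebra of a monic polynomial over $\OO(Y)$.

\noindent We keep the name $\eta$ for the point of $Y'$. Rational subdomains containing $\eta$ are refinements. Refinements are stable under pointed base change, so any two are dominated by a third. Hence the values at $\eta$ of functions on refinements form a ring $R_Y$. By (R2) and (R3) its field of fractions $F_Y$ is algebraically closed, and $R_Y=F_Y\cap{\bf O}$.

An identity or an inequality which holds at $\eta$ holds everywhere on a suitable refinement, and a function whose value is not infinitesimal becomes a unit. A finitely generated ideal becomes zero, or generated by one of its given generators which does not vanish at $\eta$. We shall make such refinements without comment. They show the following.

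(a) Let $W$ be a closed subspace of $Y\times\D^m$. If a point of $W$ over $\eta$ has its coordinates in $R_Y$, it is the image of $\eta$ under a $Y$-morphism $Y'\to W$ from a refinement.

(b) The same holds for every point over $\eta$ of an affinoid space $W$ \'etale over $Y$. Indeed, by \ref{facts}(a) its coordinates are algebraic over $F_Y$.

\begin{lem}\label{curve} Let $\xi=(\eta,x)$ be a point of $Y\times\D^1$ with $x\notin R_Y$. Let $X$ be a refinement of $Y\times\D^1$, with finitely many functions $g_i\in\OO(X)$. Then there are a refinement $Y'$ of $Y$, a pointed affinoid space $W$ over $Y'$ and a pointed $Y$-morphism $W\to X$ with the following properties.

(a) $W$ is \'etale over $Y'\times\A^1$, with coordinate $u$, or over $\{uv=h\}\subset Y'\times\A^2$, where $h\in\OO(Y')$ is infinitesimal at $\eta$. The coordinates $u,v$ do not vanish at $\xi$.

(b) On $W$, each $g_i$ is the product of a function on $Y'$, a monomial in $u,v$ and a unit.
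\end{lem}

\pf We distinguish three cases. In each we define a class of pointed spaces $W$ over $Y\times\D^1$ satisfying (a), called charts. The class is stable under refining $Y'$. Elements of $R_Y$ which occur in the definition of a chart are represented by functions on $Y'$. We shall prove:

(i) Any two charts are dominated by a third, finer one.

(ii) A function on a chart takes the shape (b) on a finer chart.

(iii) If $|g(\xi)|\le1$ for a function $g$ on a chart, then $|g|\le1$ on a finer chart.

(iv) The ring $R$ of values at $\xi$ of functions on charts is the intersection of ${\bf O}$ with an algebraically closed subfield of ${\bf K}$.

\noindent The transition maps which we construct preserve the shape (b). These statements imply the lemma. Indeed, by (ii) and (R1), a function which vanishes at $\xi$ vanishes on a finer chart. By (iv), the coordinates adjoined in a step (R2) or (R3) over a chart have their values in $R$. Using (iii), we can thus lift a chart through the steps of $X\to Y\times\D^1$, one at a time. Then we apply (ii) to the $g_i$.

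\medskip

{\it Case A: There is $u=(x-a)/b$ with $a,b\in R_Y$ and $|u|\le1$ which is not congruent to an element of $R_Y$ modulo infinitesimals.} Fix it. A chart is a pointed affinoid space $W$, \'etale over $Y'\times\D^1$ with coordinate $u$, on which $|a+bu|\le1$. Fibre products give (i), and rational subdomains give (iii).

For (ii) we show that any $g\in A=\OO(W)$ becomes a function on $Y'$ times a unit. Let $\kappa$ be the completion of the residue field of $R_Y$ for the absolute value $\lim|a_\nu|$. The map $\OO(Y')\to\kappa$ defines a fibre $W_\kappa$, which is a smooth affinoid curve, and $\xi$ defines a point $\xi_\kappa$ of it. Approximate the idempotent of the connected component of $\xi_\kappa$ by an element of $A\otimes_{\OO(Y')}R_Y$. After refining $Y'$, this element cuts out a rational subdomain of $W$ which contains $\xi$ and whose fibre is that component. So we may assume $W_\kappa$ connected.

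By \ref{facts}(a), $W$ is defined in a unit polydisk over $Y'$ by polynomial equations. These have a solution in ${\bf K}$, hence by \ref{facts}(b) one in $F_Y$. By \ref{ultra}(a) we may therefore assume that $W\to Y'$ has a section $\sigma$, which need not pass through $\xi$. Let $\partial=\partial/\partial u$. We may assume that the ideal generated by all $\sigma^*\partial^ig$, $i\ge0$, is $(c)$, where either $c=0$, or $c=\sigma^*\partial^{i_0}g$ and $c(\eta)\ne0$.

Let $M\subset A/cA$ be the ideal generated by the $\partial^ig$, and let $J$ be the ideal of $\sigma$. Taylor expansion along $\sigma$ shows that $M\subset\bigcap_nJ^n(A/cA)$. By Krull's theorem $M=JM$. The pullback of $M$ to $W_\kappa$ is a coherent module with a connection, so it is locally free. It vanishes at $\sigma$, so it is zero. Hence the compact image in $Y'$ of the support of $M$ does not contain $\eta_0$. After replacing $Y'$ by a rational neighbourhood of $\eta_0$ we get $M=0$, that is, $g=c\tilde g$.

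If $c=0$ we are done. Otherwise $\sigma^*\partial^{i_0}\tilde g$ has the value $1$ at $\eta$, so $\tilde g$ is non-zero on $W_\kappa$. We claim that $\tilde g(\xi)$ is not infinitesimal. If it were, $\xi_\kappa$ would be a zero of $\tilde g$ of finite order. For some derivative $g'=\partial^i\tilde g$ the value $g'(\xi)$ would then be infinitesimal, and $\partial g'(\xi)$ would not. Newton's method over each $K_\nu$ gives a zero $\xi'$ of $g'$ over $\eta$, infinitesimally close to $\xi$. It lies in $\{g'=0,\ |\partial g'|\ge\epsilon\}$ for some $\epsilon>0$, and this space is \'etale over $Y'$. By \ref{ultra}(b) we get $u(\xi')\in R_Y$, contrary to the choice of $u$. So $\tilde g$ is a unit on a finer chart, which proves (ii).

It follows that $R$ is a valuation ring for $\ord$ with the divisible value group $\ord(F_Y^*)$. Let $Q\in R[T]$ be monic, and let $\theta\in{\bf O}$ be a root with $Q'(\theta)$ not infinitesimal. Then $\{Q=0,\ |Q'|\ge\epsilon\}$ is a chart, so $\theta\in R$. Hence $R$ is henselian with algebraically closed residue field, and (iv) follows from \ref{facts}(d).

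\medskip

{\it Case B: There is $z=x-a$ with $a\in R_Y$ and $\ord(z)\notin\ord(F_Y^*)$.} Then $z$ is infinitesimal. Fix compatible roots $z^{1/n}$. Choose $n$ and non-zero $b,b'\in R_Y$ such that $u=z^{1/n}/b$ and $v=b'/z^{1/n}$ are infinitesimal, and put $h=b'/b$. A chart is a space
$$W=\{uv=h,\ |u|\le r,\ |v|\le r\}\subset Y'\times\A^2,\qquad x=a+(bu)^n,$$
with $r\in|k^*|$ small and $|h|\le r^2$ on $Y'$. If no such $b'$ exists, omit $v$ and $h$ throughout.

Suppose we are given finitely many infinitesimals $cz^e$ with $c\in F_Y^*$ and $e\in\mathbb{Q}-\{0\}$. We claim that for a suitable chart each of them equals $c'u^i$ or $c'v^i$, with $c'\in R_Y$ and $i\ge1$. Take a common denominator $n$, and write each element as a positive power of some $z^{1/n}/b_l$ or of some $b'_l/z^{1/n}$. It suffices to take $b$ of largest order among $1$ and the $b_l$, and $b'$ of smallest order among the $b'_l$. Applied to the coordinates of two charts, the claim gives (i).

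Put $m_i=u^i$ for $i\ge0$ and $m_i=v^{-i}$ for $i<0$. A function on $W$ is a series $g=\sum_{i\in\mathbb{Z}}c_im_i$ with $c_i\in\OO(Y')$. The ideals $(c_i)_{i\ge0}$ and $(c_i)_{i<0}$ are finitely generated and closed. By the open mapping theorem we can therefore write
$$g=\sum_{|i|\le i_1}c_im_i(1+e_i),\qquad e_i\in(u,v).$$
We may assume that each $c_i$ in this sum is zero or non-zero at $\eta$. The non-zero terms have distinct orders at $\xi$, since $\ord(F_Y^*)$ is divisible. Apply the claim to their ratios $c_im_i/c_{i_0}m_{i_0}$ with the term of smallest order. On a finer chart we get $g=c_{i_0}m_{i_0}(1+e)$ with $e\in(u,v)$, and $1+e$ is a unit for small $r$. This proves (ii). Together with the claim it shows that $R$ is a valuation ring for $\ord$, with the divisible value group $\ord(F_Y^*)+\mathbb{Q}\,\ord(z)$.

The difference between a function and its constant term $c_0$ is infinitesimal at $\xi$, and its norm tends to zero with $r$. This gives (iii), and it shows that $R$ has the same residue field as $R_Y$. Let $Q$ be a monic polynomial over $R$ with a simple residual root. Replace the coefficients of $Q$ by their constant terms. On a refinement of $Y'$ the new polynomial has a corresponding root, at which its derivative is a unit. For small $r$, Newton's method in $\OO(W)$ turns this root into a root of $Q$. So $R$ is henselian, and (iv) follows from \ref{facts}(d).

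\medskip

{\it Case C: Neither A nor B holds.} Then for every $a\in R_Y$ we can write $x-a=b(1+u')$ with $b\in R_Y$ and $u'$ infinitesimal. A chart is $W=Y'\times\D^1(r)$, with $r\in|k^*|$ small and coordinate $u$, where $x=a+bu$ with $a,b\in R_Y$ and $u$ infinitesimal. Let $u_1,u_2$ be two such coordinates, with $\ord(b_2)\ge\ord(b_1)$. Then $u_1=a'+b'u_2$ with $a',b'\in R_Y$ and $a'$ infinitesimal. This gives (i).

Let $g$ be a function on $W$. After making the ideal of its coefficients principal, we have $g=0$, or $g=c\sum\tilde c_iu^i$ with some $\tilde c_i=1$. Let $d$ be minimal such that $\tilde c_d(\eta)$ is not infinitesimal. Make $\tilde c_d$ a unit, shrink $r$, and then refine $Y'$ so that the $\tilde c_i$ with $i<d$ are very small. By Weierstrass preparation and (R3), $g$ is then $c\prod_{l=1}^d(u-a_l)$ times a unit. By the assumption of this case $u-a_l=b_l(1+u_l)$, where $b_l\in R_Y$ and $u_l$ is again the coordinate of a chart. On a finer chart all the $1+u_l$ are units. This proves (ii), and it shows that $R$ is a valuation ring for $\ord$ with value group $\ord(F_Y^*)$. Now (iii) and (iv) follow as in Case B.

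\begin{pro}\label{local} Let $(X,\xi)\to(S,\eta)$ be a morphism of pointed affinoid spaces, with finitely many functions $g_i\in\OO(X)$. There are a refinement $S'$ of $S$, a pointed monomial $S'$-space $X'$ for which $\eta$ is non-degenerate, and a pointed $S$-morphism $X'\to X$, such that the $g_i$ are monomial on $X'$.
\end{pro}

\pf We construct $X'$ and $S'$ together with \'etale morphisms $t:X'\to\A^N$ and $c:S'\to\A^M$. No $t_i$ will vanish at $\xi$, and we will have $c_j=t^{\alpha_j}$ with linearly independent $\alpha_j\in\mathbb{N}^N$. Then $X'$ is \'etale over $S'\times_{\A^M}\A^N$, hence monomial. The space $X$ is a closed subspace of some $S\times\D^n$. We prove the assertion for all refinements $X$ of $S\times\D^n$, by induction on $n$.

Let $n=0$. Replace $X$ by a refinement of smallest dimension, which we may take integral. Then $\xi$ lies in no closed subspace of smaller dimension of any refinement. Apply \ref{facts}(c) to the product of the non-zero $g_i$. The point $\xi$ lifts to a standard affinoid piece of the blowing up, which is a refinement by (R2) and (R1). Pass to a rational subdomain containing $\xi$ on which there are \'etale coordinates adapted to the divisor. We take this as $X'=S'$, with $t=c$.

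Let $n>0$, put $Y=S\times\D^{n-1}$, and let $x$ be the last coordinate of $\xi$. If $x\in R_Y$, there is a pointed morphism $Y'\to Y\times\D^1$ from a refinement of $Y$. The pullback of $X$ along it is a refinement of $Y$, and the induction hypothesis applies.

Otherwise take $W\to Y'$ as in \ref{curve}. Apply the induction hypothesis to $Y'$, with $h$ and the functions on $Y'$ occurring in \ref{curve}(b). This gives $Y''\to Y'$ with coordinates $t$. Put $W''=W\times_{Y'}Y''$. If there is no $v$, we take $X'=W''$ with coordinates $(t,u)$.

If there is, then $h$ is a unit times $t^\beta$, and $\beta\ne0$ because $h$ is infinitesimal. We absorb the unit into $v$. Then $W''$ is \'etale over the toric variety $\{uv=t^\beta\}$. Take a regular subdivision of its cone. By the valuative criterion for ${\bf O}$, the point $\xi$ lifts to the affine piece of a maximal cone. Thus there is a basis $t'_0,\ldots,t'_N$ of the group of Laurent monomials in $t,u$, finite at $\xi$, such that $u,v$ and the $t_i$ are monomials in $t'$ with non-negative exponents. Let $X'$ be the pullback of $W''$ to a polydisk in the variables $t'$ which contains $t'(\xi)$. It has the required properties.

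\begin{kor}\label{cover} Let $X\to S$ be a morphism of affinoid spaces, with finitely many functions $g_i\in\OO(X)$. There are finitely many affinoid $S$-spaces $S_l$ and $S_l$-morphisms $X_l\to X\times_SS_l$ with the following properties.

(a) $X_l$ is a finite disjoint union of monomial $S_l$-spaces on which the $g_i$ are monomial.

(b) Every $s\in S(K)$ lifts, over a finite extension of $K$, to a point $s'$ of some $S_l$ such that $s'$ is non-degenerate for these monomial spaces and $(X_l)_{s'}\to X_{s'}$ is surjective.
\end{kor}

\pf Take the set of points of $X$ as index set, and let $K_\nu$ be the completed algebraic closure of ${\cal H}(\nu)$. Each ultrafilter on $X$ makes $X$ and $S$ pointed, and \ref{local} yields some $X'\to S'$. Let $S'^\circ\subset S'$ be the locus where neither the $c_j$ nor the functions $b$ of the steps (R2) vanish. The image in $X$ of the part of $X'$ over $S'^\circ$ belongs to the ultrafilter. Since the ultrafilter was arbitrary, finitely many such images cover $X$. Denote the corresponding morphisms by $X'_a\to S'_a$.

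By the shape of (R1)--(R3), there is an $e$ such that over any $s\in S(K)$ each $S_a'^\circ$ has at most $e$ geometric points, all defined over a finite extension of $K$. The fibres of the $X'_a$ at all these points cover $X_s$. So for each tuple $l=(e_a)$ with $0\le e_a\le e$, let $S_l$ be the fibre product over $S$ of $e_a$ copies of each $S'_a$. Let $X_l$ be the disjoint union of the pullbacks of the $X'_a$ along all projections of $S_l$ to its factors.

\section{Finiteness}

\para Let $X$ be a $k$-affinoid space. A {\it test family} for $X$ consists of a $k$-affinoid space $S$, a morphism $f:Y\to P$ of affinoid $S$-spaces, a word $\ww$ on $P$ with positive semianalytic letters, and a morphism $\pi:Y\to X$. Let $\uu$ be a word on $X$, with arbitrary closed letters. For $s\in S(K)$ we pull it back to $Y_s$ along $\pi$ and put
$$h^q(s)=\dim_KH^q(Y_s,\uu\,\DR(f_s,\ww)).$$
We call $\uu$ {\it bounded} if, for every test family and every $q$, the numbers $h^q(s)$ have a finite bound independent of $K$ and $s$. Bounded words remain bounded after pullback along a morphism of affinoid spaces.

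\begin{pro}\label{key} (a) The empty word is bounded.

(b) If $\uu$ is bounded and $Z\subset X$ is positive semianalytic, then $\uu\rho_Z$ and $\uu\gamma_Z$ are bounded.
\end{pro}

\pf For the word in question we bound $h^q$ by induction on $q$, for all test families at once.

{\it Step 1: Reduction to monomial families.} Apply \ref{cover} to $P\to S$ and the functions defining the letters of $\ww$. For a point $s'$ as in \ref{cover}(b), use (\ref{ineq}) in the situation of \ref{prop}(b). The terms with $j>0$ come from finitely many test families and have smaller degree, so they are bounded. It remains to bound the term $j=0$. We may thus assume that $P$ is monomial and that the letters of $\ww$ are defined by monomial functions. We need only consider points $s$ which are non-degenerate for $P$.

Write $P$ as in (\ref{pres}). Arguing in the same way with \ref{prop}(a), we may assume in addition that $Y$ is monomial over $S$, and that the $f^*t_i$ and the pullbacks of the functions defining $Z$ are monomial on $Y$. Fix a presentation of $Y$ of the form (\ref{pres}) too.

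{\it Step 2: Perturbation of $f$.} Choose $I\subset\{1,\ldots,N\}$ with $N-M$ elements such that the minor of the matrix $(\alpha_j)$ formed by the columns outside $I$ is non-zero. For non-degenerate $s$, the $t_i$ with $i\notin I$ are invertible on $P_s$. By the Jacobian criterion, $(t_i)_{i\in I}:P_s\to\A^I$ is then \'etale.

Let $D=\{|\lambda_i-1|\le\epsilon,\ i\in I\}$, with $\epsilon$ small. The binomial series gives functions $\lambda_i$ on $D$ for $i\notin I$, close to $1$, such that $\lambda^{\alpha_j}=1$ for all $j$. By the implicit function theorem, the substitution $t_i\mapsto\lambda_it_i$ lifts to an endomorphism $\Psi$ of $P\times D$ over $S\times D$ which is the identity for $\lambda=1$. For small $\epsilon$ it is as close to the identity as we wish. It is then an automorphism, and it preserves the absolute values of any finitely many given units. Hence it preserves the letters of $\ww$.

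Let $i\in I$. If $f^*t_i=0$, put $\mu_i=1$. Otherwise $f^*t_i$ is a unit $e_i$ times a monomial in the coordinates of $Y$. Choose a polynomial $e'_i$ in these coordinates, with coefficients in $\OO(S)$, such that $\mu_i=e'_i/e_i$ satisfies $|\mu_i-1|<\epsilon$. By \ref{prop}(d) we may replace $f$ by the first component of $\Psi\circ(f,\mu)$, leaving $\pi$ unchanged. So we may assume that $f^*t_i$ is a polynomial $\phi_i$ for all $i\in I$.

{\it Step 3: Conclusion.} The two presentations realize $P\times_SY$ inside some $S\times\D^n$. Let $Q\subset P\times_SY$ be defined by $t_i=\phi_i$ for $i\in I$, and let $\iota=(f,{\rm id}):Y\to Q$. For non-degenerate $s$ the projection $Q_s\to Y_s$ is \'etale. Its section $\iota_s$ therefore identifies $Y_s$ with an open and closed subset of $Q_s$.

The sets $P$ and $Q$ are defined by polynomial inequalities over $\OO(S)$. By \ref{mono}, so are the letters of $\ww$. Moreover $\pi^{-1}(Z)=\iota^{-1}(Z')$ for a set $Z'$ of the same kind. The fibres of all these sets have complexity bounded independently of $s$. By definition,
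$$\DR(f_s,\ww)=\iota_s^{-1}\,\ww\rho_{P_s}\Omega_n .$$
The cohomology of this complex is a direct summand of $H^*(Q_s,\ww\rho_{P_s}\Omega_n)$. So (a) follows from \ref{semialg}.

For (b) put $P'=S\times\D^n(r)$ with $r>1$, and regard $\iota$ as a morphism to $P'$. The word $\ww'=\gamma_{Z'}\rho_Q\ww\rho_P$ on $P'$ has positive semianalytic letters. Since $Y_s$ is open in $Q_s$, we have
$$\gamma_Z\DR(f_s,\ww)=\iota_s^{-1}\ww'\Omega_n=\DR(\iota_s,\ww').$$
Now apply the boundedness of $\uu$ to the test family $(S,\iota,\ww',\pi)$. The same argument applies to $\rho_Z$.

\medskip

We call a closed subset $Z$ of an affinoid space $X$ {\it tame} if, for every affinoid space $X_1$ over $X$ and every bounded word $\uu$ on $X_1$, the words $\uu\rho_Z$ and $\uu\gamma_Z$ on $X_1$ are bounded. Preimages of tame sets are tame. By \ref{key}, positive semianalytic sets are tame, and every word with tame letters is bounded.

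\begin{lem}\label{tame} (a) Finite unions and intersections of tame sets are tame.

(b) Let $V\subset X$ be a closed subspace or a rational subdomain. A tame subset of $V$ is tame in $X$.

(c) Let $X'\to X$ be a surjective morphism of affinoid spaces. A closed subset of $X$ whose preimage in $X'$ is tame is itself tame.
\end{lem}

\pf (a) Use $\rho_{Z\cap Z'}=\rho_Z\rho_{Z'}$, $\gamma_{Z\cap Z'}=\gamma_Z\gamma_{Z'}$ and the Mayer--Vietoris triangles.

The hypotheses of (b) and (c) are stable under base change, so we need only consider bounded words $\uu$ on $X$ itself.

(b) By \ref{prop}(c), if the restriction to $V$ of a word $\uu'$ on $X$ is bounded, then $\uu'\rho_V$ is bounded. Hence $\uu\rho_Z=\uu\rho_Z\rho_V$ and $\uu\gamma_Z\rho_V$ are bounded for tame $Z\subset V$. By \ref{key}(b), so is $\uu\gamma_Z\rho_V\gamma_V=\uu\gamma_Z$.

(c) A word on $X$ is bounded as soon as its pullback to $X'$ is. This follows from (\ref{ineq}), applied to the surjections $Y\times_XX'\to Y$.

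\begin{pro}\label{constr} Every subanalytic subset of an affinoid space $X$ is a finite Boolean combination of tame sets.
\end{pro}

\pf Let ${\cal B}(X)$ be the Boolean algebra generated by the tame sets. By \ref{tame}(a), its members are finite unions of sets $Z_1-Z_2$ with $Z_2\subset Z_1$ tame. We first prove:

$(*)$ {\it Let $\varphi:X'\to X$ be a refinement of a pointed space $(X,\eta)$, and let $A'\in{\cal B}(X')$ contain almost all $\eta_\nu$. Then $\varphi(A')$ contains a member of ${\cal B}(X)$ which contains almost all $\eta_\nu$.}

It suffices to treat a single step, and $A'=Z_1-Z_2$. For (R1) use \ref{tame}(b).

For (R2) we have $X'=\{bz=a\}$. Let $X''=\{az'=b\}\subset X\times\D^1$, so that $X'\sqcup X''\to X$ is surjective. For tame $Z\subset X'$ put $\bar Z=\varphi(Z)\cup\{a=b=0\}$. Its preimage in $X'$ is $Z\cup\{b=0\}$. Its preimage in $X''$ is the union of $\{a=0\}$ and the trace of $Z$ on the rational subdomain $\{|z'|=1\}\cong\{|z|=1\}$. So $\bar Z$ is tame by \ref{tame}. Since $\varphi$ is injective where $b\ne0$, the set $\bar Z_1-\bar Z_2$ is the image of $A'-\{b=0\}$. It has the required property.

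For (R3), a symmetric group acts on $X'$, transitively on the fibres of $\varphi$. For tame $Z\subset X'$ and $m\ge1$, consider the set of points which at least $m$ group elements move into $Z$. It is invariant, and tame by \ref{tame}(a). By \ref{tame}(c) it is the preimage of a tame set $Z^{(m)}\subset X$. Now $\varphi(Z_1-Z_2)=\bigcup_m(Z_1^{(m)}-Z_2^{(m)})$. This proves $(*)$.

Let $\Sigma=f(A)$, where $f:W\to X$ is a morphism of affinoid spaces and $A\subset W$ is semianalytic. As in the proof of \ref{cover}, an ultrafilter on $A$ makes $W$ and $X$ pointed. Apply \ref{local} to $f$ and the functions defining $A$. We get a refinement $X'$ of $X$ and a monomial $X'$-space $W'$. By \ref{mono} the preimage of $A$ in $W'$ is defined by a Boolean combination of polynomial inequalities over $\OO(X')$. By \ref{facts}(b) its image $A'$ in $X'$ is semianalytic. The image of $A'$ in $X$ lies in $\Sigma$.

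By $(*)$ there is thus a subset $\Sigma'\subset\Sigma$ in ${\cal B}(X)$ such that $A\cap f^{-1}(\Sigma')$ belongs to the ultrafilter. The ultrafilter was arbitrary, so finitely many of the sets $f^{-1}(\Sigma')$ cover $A$. Then $\Sigma$ is the union of the corresponding sets $\Sigma'$.

\begin{satz}\label{main} Let $k$ be a field of characteristic zero, complete for a non-trivial non-archimedean absolute value. Let $X\to S$ be a morphism of quasi-compact rigid spaces over $k$, and let $\Sigma\subset X$ be a finite Boolean combination of subanalytic sets.

(a) For every $q$ there is a number $c$ such that $\dim_KH^q_{dR}(\Sigma_s/K)\le c$ for all complete extensions $K/k$ and all $s\in S(K)$.

(b) For every such $s$ and every complete extension $K'/K$, the natural map
$$H^q_{dR}(\Sigma_s/K)\otimes_KK'\to H^q_{dR}((\Sigma_s)_{K'}/K')$$
is an isomorphism.
\end{satz}

\pf (a) By Mayer--Vietoris we may assume that $S$ and $X$ are affinoid. By \ref{constr}, $\Sigma$ is a Boolean combination of tame sets $Z_1,\ldots,Z_r$. For a subset $A\subset X$ let $E_A=Ri_*i^{-1}$, where $i:A_s\to X_s$ is the inclusion. We claim that $E_\Sigma$ is obtained from words in $Z_1,\ldots,Z_r$ by finitely many cones and shifts, according to a pattern which does not depend on $s$. The class of functors obtained in this way is closed under composition.

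We use induction on $r$, the case $r=0$ being trivial. Put $Z=Z_r$ and $U=X-Z$. We have $\Sigma\cap Z=\Sigma_1\cap Z$ and $\Sigma\cap U=\Sigma_2\cap U$ for Boolean combinations $\Sigma_1,\Sigma_2$ of $Z_1,\ldots,Z_{r-1}$. Then
$$E_{\Sigma\cap Z}=E_{\Sigma_1}\rho_Z,\qquad E_{\Sigma\cap U}=E_UE_{\Sigma_2},\qquad E_U={\rm Cone}(\gamma_Z\to{\rm id}).$$
For the inclusion $i$ of any subspace we have $i^{-1}Ri_*={\rm id}$. Hence the decomposition of $\Sigma_s$ into its closed part in $Z_s$ and its open part in $U_s$ gives a distinguished triangle
$$E_\Sigma\to E_{\Sigma\cap Z}\oplus E_{\Sigma\cap U}\to E_{\Sigma\cap Z}E_{\Sigma\cap U}\stackrel{+1}{\to}.$$
This proves the claim. Now $H^q_{dR}(\Sigma_s)=H^q(X_s,E_\Sigma\DR_{X_s})$, and all words in the $Z_i$ are bounded. We conclude by using the test family with $Y=P=X$ and $\ww$ empty.

(b) Repeat the arguments of this section with two changes. Let $h^q(s)$ be the dimension of the $q$-th cohomology group of the cone of the base change map for $K'/K$. Call a word bounded if these numbers vanish for all test families and all $K,K',s,q$. The finite extensions of $K$ in \ref{cover} are harmless, since their tensor products with $K'$ are products of finite extensions of $K'$. Every step uses only distinguished triangles, descent spectral sequences, direct summands and the isomorphisms of \ref{prop}, and all of these are compatible with base change. The induction in \ref{key} now starts at $q=-1$. At its end we use the second assertion of \ref{semialg} in place of the first.

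\begin{kor} Let $L$ be a quasi-compact rigid space over $k$, let $M$ be a quasi-compact open subspace and let $N$ be a closed subspace. Put $T=L-(M\cup N)$. Then $H^q_{dR}(T)$ is finite dimensional for all $q$. For any morphism $L\to S$ to a quasi-compact rigid space, the dimensions of the groups $H^q_{dR}(T_s)$ are bounded independently of $s$.
\end{kor}

\pf On each affinoid open subspace of $L$ the set $M$ is a finite union of rational subdomains. So $T$ is semianalytic there, and \ref{main} applies.

\medskip

\noindent{\bf Remark:} (1) If $\Sigma$ is locally closed, \ref{main} also holds for cohomology with compact supports. Indeed, extension by zero from $\Sigma$ is a successive extension of shifted cones of maps $\rho_Z\to\rho_{Z'}$ with $Z'\subset Z$ tame.

(2) Lipshitz and Robinson \cite{LR} also consider a larger class of sets, defined by separated power series on products of closed and open disks. Theorem \ref{main} does not cover this class. Our proof uses that polynomials are dense in affinoid algebras (\ref{mono}, \ref{key}), and this fails for rings of separated power series.

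\end{document}
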